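\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uk}{\underline{k}}

\title{An interpolation proof\\ of some formulas of Habiro and Masbaum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Habiro's formula for the powers of his twist element $\omega$ has been proved
with quantum groups, with the calculus of colored trivalent graphs, and with
Bailey chains. We deduce it from Newton's recursion for divided differences by a
single induction. We also recover Masbaum's single sum for the same coefficients,
and his formula for the colored Jones polynomial of twist knots, without
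recoupling theory.
\end{abstract}

\section*{Introduction}

Habiro's unified $\mathfrak{sl}_2$ invariant of integral homology spheres
\cite{H2} is built from a series $\omega$ of skein elements in the solid torus. A
loop colored by $\omega^p$ acts as $p$ full twists on any even number of strands
passing through it. Habiro found the coefficients of $\omega$ \cite{H1} and of
all its powers \cite[\S\S 9, 14]{H2} in a certain basis $R_0,R_1,\dots$. His
formula is a multiple sum, and it shows that the suitably normalized coefficients
are Laurent polynomials.

There are three established routes to this formula. Habiro computes with the
ribbon element of $U_q\mathfrak{sl}_2$. Masbaum \cite{M} treats $p=\pm1$ by means
of a four-term recursion for orthogonal polynomials, and general $p$ by means of
Jones--Wenzl idempotents, the tetrahedron coefficient, and the full expansion of a
cabled clasp. The third route, the shortest we know of, goes through Andrews'
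Bailey chains \cite{An}; see \cite[Appendix]{NRZS}, \cite[\S5]{LO} and
\cite[\S4]{CLZ}. It has three inputs: a single-sum expression for the
coefficients, taken from \cite{M}; an initial Bailey pair; and Bailey's lemma. The
last two are $q$-hypergeometric summation results.

Our aim is to give a proof which needs none of these tools, and in which no such
sum has to be evaluated. The idea is to expand all the products $\omega R_m$ at
once, instead of $\omega=\omega R_0$ alone. Since $R_{m+1}$ is $R_m$ times a linear
factor, the coefficients obey Newton's recursion for divided differences. For the
twist eigenvalues, each step of that recursion is the cancellation
$(1-x^2)/(x-x^{-1})=-x$. This gives the matrix of multiplication by $\omega$, and
Habiro's sum is an entry of its $p$-th power.

The general framework is not new. Divided differences and their matrix form are
classical \cite{dB}. Cyclotomic expansions have been studied as interpolation
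series, for instance in \cite{BG,FZ}, and twist coefficients are written as
entries of powers of a triangular matrix in \cite{KNTZ,Mo}. What we contribute is
the direct derivation of that matrix from the definition of $\omega$.

Section~1 defines $\omega$ and states the formula, and Section~2 contains the
whole proof. The other two sections are not needed for it; they recover the
remaining theorems of \cite{M}. In Section~3 we obtain the single sum and compare
our argument with Bailey's lemma. Section~4 deals with twist knots.

\section{Habiro's formula for $\omega^p$}

Our notation follows \cite{M}. Put
$$a=A^2,\qquad \{n\}=a^n-a^{-n},\qquad [n]=\{n\}/\{1\},$$
and $\{n\}!=\{1\}\cdots\{n\}$, $[n]!=[1]\cdots[n]$. A bar denotes the substitution
$A\mapsto A^{-1}$.

Let $\BB=\BQ(A)[z]$ be the Kauffman bracket skein module of the solid torus over
$\BQ(A)$, where $z$ is the core. Write $\langle x\rangle$ for the bracket of
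$x\in\BB$ under the standard embedding in $S^3$, and $\langle x,y\rangle$ for the
bracket of the zero-framed Hopf link cabled by $x$ and $y$. Let $t$ be the
automorphism of $\BB$ given by a right-handed full twist. Define monic polynomials
$e_i$ by $e_0=1$, $e_1=z$ and $e_{i+1}=ze_i-e_{i-1}$. The $e_{2i}$ are a basis of
the space $\BB^{ev}$ of even polynomials.

From skein theory we take only the following standard facts \cite{BHMV}. One has
$\langle e_i\rangle=(-1)^i[i+1]\neq0$, and $e_i$ is an eigenvector both for $t$ and
for the operation of adding a meridian loop, with respective eigenvalues
$$\mu_i=(-1)^iA^{i^2+2i},\qquad \lambda_i=-a^{i+1}-a^{-i-1}.$$
In particular,
\begin{equation}\label{hopf}
\langle f,e_i\rangle=f(\lambda_i)\langle e_i\rangle\qquad(f\in\BB).
\end{equation}

The $\lambda_{2i}$ are distinct, because
\begin{equation}\label{diff}
\lambda_{2n}-\lambda_{2m}=-\{n-m\}\{n+m+1\}.
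\end{equation}
Habiro's basis of $\BB$ consists of the Newton polynomials for these nodes,
$$R_n=\prod_{i=0}^{n-1}(z-\lambda_{2i}).$$
The series $f=\sum_{n\ge0}x_nR_n$ with $x_n\in\BQ(A)$ form the ring
$\widehat\BB=\varprojlim\BB/(R_n)$. They can be multiplied term by term, since the
coefficient of $R_n$ in a product can be computed modulo $R_{n+1}$. Each value
$f(\lambda_{2i})$ is a finite sum. By polynomial interpolation,
$f\mapsto(f(\lambda_{2i}))_{i\ge0}$ is an isomorphism from $\widehat\BB$ onto the
ring of all sequences in $\BQ(A)$.

By (\ref{hopf}), $\langle R_n,e_{2i}\rangle=0$ for $n>i$. So $\langle f,x\rangle$
makes sense for $f\in\widehat\BB$ and $x\in\BB^{ev}$, and (\ref{hopf}) still holds
for even $i$. The \emph{twist element} $\omega\in\widehat\BB$ is defined by the
condition $\langle\omega,x\rangle=\langle t(x)\rangle$ for all $x\in\BB^{ev}$. On
the basis $e_{2i}$, this condition reads
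\begin{equation}\label{values}
\omega(\lambda_{2i})=\mu_{2i}=a^{2i(i+1)}\qquad(i\ge0).
\end{equation}
Hence $\omega$ exists, is unique, is invertible, and satisfies
\begin{equation}\label{twist}
\langle\omega^p,x\rangle=\langle t^p(x)\rangle\qquad(p\in\BZ,\ x\in\BB^{ev}).
\end{equation}

Write
$$\omega^p=\sum_{n\ge0}c_{n,p}R_n,\qquad c'_{n,p}=\{n\}!\,c_{n,p}.$$
For a $p$-tuple $\uk=(k_1,\dots,k_p)$ of nonnegative integers, put
$$r_i=k_{i+1}+\dots+k_p\quad(0\le i\le p),\qquad
\varphi(\uk)=\sum_{i=1}^{p-1}r_i(r_{i-1}+r_i+2).$$
The next statement comprises Theorems 1.1 and 4.5 of \cite{M}.

\begin{thm}[Habiro]\label{main}
For $p\ge1$ and $n\ge0$,
\begin{equation}\label{multi}
c'_{n,p}=(-1)^na^{n(n+3)/2}
\sum_{\substack{k_1+\dots+k_p=n\\ k_i\ge0}}
a^{\varphi(\uk)}\,\frac{[n]!}{[k_1]!\cdots[k_p]!},
\end{equation}
and $c'_{n,-p}=(-1)^n\,\overline{c'_{n,p}}$. In particular, all these coefficients
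lie in $\BZ[a^{\pm1}]$, and
$$c_{n,1}=(-1)^n\frac{a^{n(n+3)/2}}{\{n\}!},\qquad
c_{n,-1}=\frac{a^{-n(n+3)/2}}{\{n\}!}.$$
\end{thm}

\section{A proof using Newton's recursion}

The series $\omega R_m$ is zero modulo $R_m$, so it has an expansion
\begin{equation}\label{expand}
\omega R_m=\sum_{k\ge0}d_{m,k}R_{m+k}.
\end{equation}

\begin{lem}\label{key}
For all $m,k\ge0$,
$$d_{m,k}=(-1)^k\,\frac{a^{2m(m+k+1)+k(k+3)/2}}{\{k\}!}.$$
\end{lem}

\begin{proof}
At $z=\lambda_{2m}$, the polynomial $R_m$ is nonzero and all the later ones vanish.
Thus (\ref{values}) gives $d_{m,0}=a^{2m(m+1)}$, which is the case $k=0$.

Now multiply (\ref{expand}) by $z-\lambda_{2m}$. The left side becomes
$\omega R_{m+1}$. On the right, (\ref{diff}) gives
$$(z-\lambda_{2m})R_{m+k}=R_{m+k+1}-\{k\}\{2m+k+1\}R_{m+k}.$$
Comparing the coefficients of $R_{m+k+1}$, we find
\begin{equation}\label{newton}
d_{m+1,k}=d_{m,k}-\{k+1\}\{2m+k+2\}\,d_{m,k+1}.
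\end{equation}
Suppose the lemma holds for some $k$ and all $m$. Then
$d_{m+1,k}=a^{2(2m+k+2)}d_{m,k}$, and so
$$d_{m,k+1}=\frac{1-a^{2(2m+k+2)}}{\{k+1\}\{2m+k+2\}}\,d_{m,k}
=-\frac{a^{2m+k+2}}{\{k+1\}}\,d_{m,k}.$$
This is the lemma for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start from $R_0=1$ and apply (\ref{expand}) $p$ times. The contributions to $R_n$
are indexed by the chains $0=r_p\le\dots\le r_0=n$. With $k_i=r_{i-1}-r_i$, we get
\begin{equation}\label{chain}
c_{n,p}=\sum_{k_1+\dots+k_p=n}\ \prod_{i=1}^p d_{r_i,k_i}.
\end{equation}
Insert Lemma~\ref{key}. The signs multiply to $(-1)^n$, and the denominators to
$\{k_1\}!\cdots\{k_p\}!$. Put $h(n)=n(n+3)/2$, so that $h(k)=h(m+k)-h(m)-mk$. The
exponent of $a$ in the $i$-th factor is
$$2r_i(r_{i-1}+1)+h(k_i)=h(r_{i-1})-h(r_i)+r_i(r_{i-1}+r_i+2).$$
These exponents add up to $h(n)+\varphi(\uk)$, which proves (\ref{multi}).

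The bar fixes every $\lambda_i$ and $R_n$ and inverts every $\mu_i$. Hence
$\overline\omega=\omega^{-1}$ by (\ref{values}), and $c_{n,-p}=\overline{c_{n,p}}$.
As $\overline{\{n\}!}=(-1)^n\{n\}!$, the formula for $c'_{n,-p}$ follows. The last
assertions hold because quantum multinomial coefficients lie in $\BZ[a^{\pm1}]$,
and because the sum in (\ref{multi}) is $1$ when $p=1$.
\end{proof}

\begin{rem}
In classical terms, $d_{m,k}$ is the divided difference of the values
(\ref{values}) at the nodes $\lambda_{2m},\lambda_{2m+2},\dots,\lambda_{2m+2k}$.
Equation (\ref{newton}) is Newton's recursion, and (\ref{chain}) is the Leibniz
rule, or Opitz's formula; see \cite{dB}. The answer does not have to be known
beforehand, since (\ref{newton}) produces it from $d_{m,0}$ one factor at a time.
\end{rem}

\noindent\textbf{Example:} For $n=1$, formula (\ref{multi}) gives
$c'_{1,p}=-a^2(1+a^4+\dots+a^{4(p-1)})$. This is $\{1\}$ times the difference
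quotient $(\mu_2^p-\mu_0^p)/(\lambda_2-\lambda_0)$, as it should be.

\section{A single sum for the coefficients of $\omega^p$}

Let $p\in\BZ$. The polynomial $\sum_{j=0}^nc_{j,p}R_j$ has degree at most $n$, and
its value at $\lambda_{2k}$ is $\mu_{2k}^p$ for $0\le k\le n$. Its coefficient of
$z^n$ is $c_{n,p}$, so Lagrange's interpolation formula gives
$$c_{n,p}=\sum_{k=0}^n\mu_{2k}^p
\prod_{\substack{0\le j\le n\\ j\ne k}}(\lambda_{2k}-\lambda_{2j})^{-1}.$$
Here $\lambda_{2k}-\lambda_{2j}=\{j-k\}\{j+k+1\}$ by (\ref{diff}), and over the same
range of $j$,
$$\prod\{j-k\}=(-1)^k\{k\}!\,\{n-k\}!,\qquad
\prod\{j+k+1\}=\frac{\{n+k+1\}!}{\{k\}!\,\{2k+1\}}.$$
We have proved Theorem 3.2 of \cite{M}:

\begin{thm}[Masbaum]\label{single}
For all $p\in\BZ$ and $n\ge0$,
$$c_{n,p}=\frac1{(a-a^{-1})^{2n}}
\sum_{k=0}^n\frac{(-1)^k\mu_{2k}^p\,[2k+1]}{[n+k+1]!\,[n-k]!}.$$
\end{thm}

\begin{rem}
Put $q=a^2$ and $(x)_n=\prod_{j=0}^{n-1}(1-xq^j)$. For an arbitrary series
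$f=\sum_n a^{n^2+2n}\beta_nR_n$, the same computation gives
$$\beta_n=\sum_{k=0}^n\frac{\alpha_k}{(q)_{n-k}(q^2)_{n+k}},\qquad\text{where}\quad
\alpha_k=(-1)^kq^{k(k-1)/2}\,\frac{1-q^{2k+1}}{1-q}\,f(\lambda_{2k}).$$
In other words, $(\alpha,\beta)$ is a Bailey pair relative to $q$. By
(\ref{values}) and Lemma~\ref{key}, passing from $f$ to $\omega f$ replaces
$\alpha_k$ by $q^{k^2+k}\alpha_k$ and $\beta_n$ by
$\sum_{m\le n}q^{m^2+m}\beta_m/(q)_{n-m}$. This is the limiting case of Bailey's
lemma used for $c'_{n,p}$ in \cite{LO,CLZ}. Thus the identity quoted in those
proofs comes out here as a consequence.
\end{rem}

\section{Application to twist knots}

Tangle diagrams carry the blackboard framing. Let $T_n$ be the following
$(2n,2n)$-tangle (Figure~\ref{fig}). There are $n$ nested caps standing on the
bottom edge and $n$ nested cups hanging from the top edge. Each cup runs
horizontally over the $n$ left legs of the caps and under their $n$ right legs. So
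$T_1$ is a clasp, and $T_n$ is its $n$-cable.

The closure of $T_1$ in the annulus has writhe $-2$. Adding two positive curls, we
get the zero-framed Whitehead curve $W$ in the solid torus. The twist knot $K_p$ of
\cite{M} is the image of $W$ in $S^3$ after $p$ full twists of the solid torus. Its
framing is still zero, because $W$ has winding number zero. Let $\Phi(x)\in\BB$ be
the result of cabling $W$ by $x\in\BB$. The normalized colored Jones polynomial of
$K_p$ is then
\begin{equation}\label{jones}
J'_{K_p}(N)=\frac{\langle t^p\Phi(e_{N-1})\rangle}{\langle e_{N-1}\rangle}.
\end{equation}

\begin{figure}[ht]
\centering
\newcommand{\upperpart}{%
\draw (0,4.8)--(0,1.7) (7,4.8)--(7,1.7);
\draw (2,1.7)--(2,2.15) (2,2.65)--(2,4)--(5,4)--(5,1.7);
\draw (3,1.7)--(3,2.15) (3,2.65)--(3,3.2)--(4,3.2)--(4,1.7);
\draw (1,4.8)--(1,2.4)--(3.75,2.4) (4.25,2.4)--(4.75,2.4)
      (5.25,2.4)--(6,2.4)--(6,4.8);}
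\begin{tikzpicture}[scale=.48,thick,rounded corners=3pt]
\begin{scope}
\upperpart
\draw (0,1.7)--(0,1)--(3.75,1) (4.25,1)--(4.75,1) (5.25,1)--(7,1)--(7,1.7);
\draw (2,0)--(2,.75) (2,1.25)--(2,1.7) (3,0)--(3,.75) (3,1.25)--(3,1.7);
\draw (4,0)--(4,1.7) (5,0)--(5,1.7);
\node at (.8,.5) {$u$};
\node at (3.5,-.9) {$T_n$};
\end{scope}
\begin{scope}[shift={(9.5,0)}]
\upperpart
\draw (0,1.7)--(0,1)--(2,1)--(2,1.7);
\draw (2,0)--(3,1.7) (3,0)--(4,1.7) (4,0)--(5,1.7) (5,0)--(7,1.7);
\node at (3.5,-.9) {$j=0$};
\end{scope}
\begin{scope}[shift={(19,0)}]
\upperpart
\draw (3,1.7)--(3,1)--(4,1)--(4,1.7);
\draw (2,0)--(0,1.7) (3,0)--(2,1.7) (4,0)--(5,1.7) (5,0)--(7,1.7);
\node at (3.5,-.9) {$j=n$};
\end{scope}
\end{tikzpicture}
\caption{The cabled clasp and two smoothings along $u$, drawn for $n=2$.}
\label{fig}
\end{figure}

We shall determine $\Phi(R_n)$ from its leading coefficient and its roots. For an
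$(m,m)$-tangle $T$, let $\eps(T)$ be the coefficient of the identity when $T$ is
expanded in diagrams without crossings or loops. The non-identity diagrams span an
ideal, and their annular closures are multiples of $z^{m-2},z^{m-4},\dots$. This
has the following consequences.
\begin{itemize}
\item[(i)] $\eps$ is multiplicative under stacking and is unchanged by adding
vertical strands at the sides. It equals $A^{\pm1}$ on a braid generator and its
inverse. It vanishes if an arc without crossings joins two adjacent bottom points.
\item[(ii)] The closure of $T$ is $\eps(T)z^m$ plus lower terms of the same parity.
\item[(iii)] For $m$ vertical strands encircled by a loop, $\eps=\lambda_m$. This
follows from (ii), as adding a meridian multiplies each $e_i$ by $\lambda_i$.
\end{itemize}

The number $\eps(T_n)$ is one of the coefficients found in \cite[Lemma 4.1]{M}. We
do not need the others, and this one can be computed by itself.

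\begin{lem}\label{clasp}
One has $\eps(T_n)=\prod_{j=1}^n(1-a^{-2j})=a^{-n(n+1)/2}\{n\}!$.
\end{lem}

\begin{proof}
Let $n\ge1$, and smooth the $2n$ crossings on the lowest cup $u$. At each of them,
the strand coming from the bottom edge turns left or right. A left turn has weight
$A^{-1}$ at the first $n$ crossings and $A$ at the last $n$; a right turn has the
inverse weight. A right turn immediately followed by a left turn joins two adjacent
bottom points and contributes zero. So we may assume that the first $j$ strands
turn left and the others turn right, where $0\le j\le2n$.

If $j\notin\{0,n,2n\}$, two neighboring parallel caps become joined at one end.
The resulting arc retracts along them to the bottom edge, and the contribution is
again zero.

If $j=0$ or $j=2n$, the weight is $1$. The outermost cap becomes a through strand
which passes over $n-1$ and under $n-1$ of the ends of the remaining cups. The
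diagram is $T_{n-1}$ with two vertical strands added, composed with a braid having
$n-1$ crossings of each sign. Each of these two states contributes $\eps(T_{n-1})$.

If $j=n$, the weight is $A^{-2n}=a^{-n}$. The innermost cap closes up to a loop
around the $n-1$ remaining cups, and we slide it along them towards the top edge.
What is left is $T_{n-1}$ between two vertical strands. By (i) and (iii), the
contribution is $a^{-n}\lambda_{n-1}\eps(T_{n-1})$.

Altogether,
$\eps(T_n)=(2+a^{-n}\lambda_{n-1})\,\eps(T_{n-1})=(1-a^{-2n})\,\eps(T_{n-1})$, and
$\eps(T_0)=1$.
\end{proof}

The next lemma amounts to Habiro's evaluation of the Whitehead link \cite{H1}. The
vanishing used in its proof is a form of an observation which \cite[\S5]{M}
attributes to Le.

\begin{lem}\label{white}
One has $\Phi(R_n)=a^{n(n+3)/2}\,\{n\}!\,\prod_{i=0}^{n-1}(z^2-\lambda_i^2)$.
\end{lem}

\begin{proof}
Without the two curls, cabling by $z^n$ gives the closure of $T_n$. The curls
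multiply the color $e_n$ by $\mu_n^2=a^{n^2+2n}$. So by (ii) and Lemma~\ref{clasp},
$\Phi$ sends any monic polynomial of degree $n$ to an even polynomial of degree
$2n$ with leading coefficient $\mu_n^2\eps(T_n)=a^{n(n+3)/2}\{n\}!$.

Now $\langle\Phi(x),y\rangle$ is the bracket of the zero-framed Whitehead link
cabled by $x$ and $y$. As is well known, an isotopy exchanges the two components of
this link. Therefore $\langle\Phi(x),y\rangle=\langle x,\Phi(y)\rangle$, and
(\ref{hopf}) gives
\begin{equation}\label{sym}
\langle R_n,\Phi(e_i)\rangle=\Phi(R_n)(\lambda_i)\,\langle e_i\rangle.
\end{equation}
For $i<n$ the left side is zero, since $\Phi(e_i)$ is a combination of
$e_0,e_2,\dots,e_{2i}$. Hence $\Phi(R_n)$, a polynomial of degree $n$ in $z^2$,
vanishes at the $n$ distinct values $z^2=\lambda_0^2,\dots,\lambda_{n-1}^2$.
\end{proof}

Equations (\ref{jones}), (\ref{twist}) and (\ref{sym}) now give
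$$J'_{K_p}(N)=\sum_{n\ge0}c_{n,p}\,
\frac{\langle R_n,\Phi(e_{N-1})\rangle}{\langle e_{N-1}\rangle}
=\sum_{n\ge0}c_{n,p}\,\Phi(R_n)(\lambda_{N-1}).$$
Since $\lambda_{N-1}^2-\lambda_{j-1}^2=\{N-j\}\{N+j\}$, Lemma~\ref{white} turns this
into Theorem 5.1 of \cite{M}, a result which is described there as known also to
Habiro and Le.

\begin{thm}
For all $p\in\BZ$ and $N\ge1$,
$$J'_{K_p}(N)=\sum_{n=0}^{N-1}a^{n(n+3)/2}\,c'_{n,p}\,
\prod_{j=1}^n\{N-j\}\{N+j\}.$$
\end{thm}

By Theorem~\ref{main}, the factor in front of the product is a Laurent polynomial
in $a$. It reduces to $(-1)^na^{n(n+3)}$ when $p=1$ (the left-handed trefoil) and
to $1$ when $p=-1$ (the figure eight knot).

\end{document}
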